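\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PML}{P_{\mathrm{ML}}}
\newcommand{\Pf}{P_{\mathrm{fail}}}
\newcommand{\te}{\tilde{e}}

\begin{document}
\title{Sampling-based Decoding of Quantum Color Codes\\
near the Maximum-Likelihood Error Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Renes, and Vontobel proposed a two-stage decoder for hexagonal quantum
color codes and evaluated it by simulation. Polynomial-time decoders have since
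been proved to approximate the minimum weight and to correct up to half the
distance $d$, but neither guarantee bounds the failure probability at a fixed
noise rate. We give a two-stage decoder that, for every $\varepsilon\in(0,1]$
and every depolarizing probability $p\le 0.015$, runs in time
$n^{O(1/\varepsilon)}$ on $n$ qubits and, for large $d$, fails with probability
at most $\exp(\varepsilon d)$ times that of the degenerate maximum-likelihood
decoder. Its error exponent is therefore within $\varepsilon$ of the best
possible. The result extends to every two-dimensional local stabilizer code with
$d=\Theta(\sqrt n)$ under weak Pauli noise, and to every noise rate at which an
explicit correlation-decay condition holds.
\end{abstract}

\section{Introduction}

The best decoder for a stabilizer code is the degenerate maximum-likelihood (ML)
decoder, which outputs the most probable coset of the stabilizer. It has an
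efficient implementation for the surface code with independent bit and phase
flips~\cite{bsv}. For color codes none is known, and even minimum-weight
decoding is NP-hard~\cite{wt,gwk1}. Efficient substitutes use
matching~\cite{delfosse,kd,sb,llb}, truncated tensor networks~\cite{chubb}, or,
in the work of Li, Renes, and Vontobel~\cite{lrv}, pseudocodewords of the
sum-product algorithm (SPA). How close they come to ML decoding has been assessed
numerically.

Recent work has supplied rigorous guarantees of other kinds.
Walters~\cite{walters} and Gu, Wang, and Kubica~\cite{gwk2} approximate the
minimum weight within a factor $1+\varepsilon$ in polynomial time, and Gibney,
Huffstutler, and Kaka~\cite{ghk} reach $1+o(1)$ on random instances.
Hayata~\cite{hayata} corrects all errors of weight below $d/2$ in polynomial
time. Yang et al.~\cite{ykvl} prove that weak Pauli noise can be reversed
quasi-locally.

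Here we compare the failure probability $\Pf$ of an efficient decoder directly
with the ML failure probability $\PML$. For the codes and the channel
of~\cite{lrv}, with any fixed $p\le0.015$, we obtain
\begin{equation}\label{eq:goal}
\Pf\le \exp(\varepsilon d)\,\PML
\quad\text{in time } n^{O(1/\varepsilon)} .
\end{equation}
To our knowledge, no polynomial-time color code decoder was previously known to
approach the ML error exponent $-d^{-1}\ln\PML$. The result goes beyond earlier
ones in three respects. First, it holds when there are $\Theta(n)$ errors, and
its benchmark exploits both degeneracy and the correlation between $X$ and $Z$
errors. Second, it gives the full-distance bound $\Pf\le(p/0.015)^{d/2}$, also
for triangular color codes. Third, it needs no translation invariance, CSS
structure, or reduction to matching.

Section~\ref{sec:codes} fixes the codes and the noise model,
Section~\ref{sec:decoder} describes the decoder, and Section~\ref{sec:results}
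states and proves the guarantees.

\section{Quantum Color Codes}\label{sec:codes}

We label Pauli operators by vectors $x\in\F_4^n$, with Hamming weight $|x|$ and
the usual binary symplectic inner product. Let $\cB$ be the stabilizer label
code, given by a list of nonzero, possibly dependent generators. The syndrome
$s(x)$ lists the inner products of $x$ with the generators. We put
$\cN\triangleq\{x:s(x)=0\}=\cB^\perp$, so that $d$ is the least weight in
$\cN\setminus\cB$.

The error $e$ has independent components with a fixed law $\pi$ on $\F_4$. Its
values are positive rationals, the smallest being $\pi_{\min}$. Define
\begin{equation}
\beta\triangleq\max_{\lambda\ne0}\ \sum_{\mu\in\F_4}\sqrt{\pi(\mu)\pi(\mu+\lambda)} .
\end{equation}
The depolarizing channel has $\pi(\lambda)=p/3$ for $\lambda\neq0$, and hence
$\beta=2\sqrt{p(1-p)/3}+2p/3$. A decoder receives $s(e)$ and fails unless it
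outputs the coset $e+\cB$.

The $[[18L^2,4,4L]]$ hexagonal color code studied in~\cite{lrv} has its qubits
on the triangles of a triangulated $3L\times3L$ grid on the torus. Each vertex
$v$ carries two generators, which together measure $\sum_{f\ni v}x_f\in\F_4$,
the sum running over the qubits around $v$. The $[[(3d^2+1)/4,1,d]]$ triangular
code~\cite{bmd} is defined in the same way, with qubits on a subset of the
triangles and checks on a subset of the vertices. We call both families
\emph{hexagonal color codes}.

\begin{definition}\label{def:2d}
A family of $[[n,k,d]]$ stabilizer codes is \emph{two-dimensional} if its qubits
are placed on the sites of $\Z_N^2$ such that, for some constant $q$:
\begin{enumerate}
\item each site holds at most $q$ qubits and is touched by at most $q$ generators;
\item each generator is supported on a $2\times2$ block of sites;
\item $n=\Theta(N^2)$, $1\le k=O(1)$, and $d=\Theta(N)$.
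\end{enumerate}
\end{definition}

Sites may be empty, so boundaries are allowed, and generators of bounded range
are covered by merging sites. For hexagonal color codes, the sites are the unit
squares of the grid.

Distances between sites are measured in the maximum norm. For a set $U$ of
sites, $x_U$ is the restriction of $x$ to the qubits in $U$, extended by zeros
when needed. Constants depend only on the family and on $\pi$, and $N$ is assumed
to be sufficiently large.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] For all $\rho\in\F_4^n$ and $E\subseteq\F_4^n$, we have
$\Pr[e+\rho\in E]\le\pi_{\min}^{-|\rho|}\Pr[e\in E]$.
\item[(b)] There is a constant $K$ with $\PML\ge\exp(-KN)$.
\item[(c)] (Cleaning~\cite{bt}.) If $U$ holds fewer than $d$ qubits and
$x\in\cN$, then some sum $\rho$ of generators touching $U$ has $\rho_U=x_U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Changing one component changes the probability of a vector by a factor of at
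most $1/\pi_{\min}$.

(b) Let $E$ be the set of errors on which the ML decoder fails, and let
$\rho\in\cN\setminus\cB$ have weight $d$. For every $x$, at least one of $x$ and
$x+\rho$ lies in $E$. By (a), $1\le(1+\pi_{\min}^{-d})\PML$.

(c) A vector supported on $U$ and orthogonal to $\{g_U:g\in\cB\}$ lies in $\cN$
and has weight below $d$. It therefore lies in $\cB$ and is orthogonal to $x_U$.
Hence $x_U=g_U$ for some $g\in\cB$. Write $g$ as a sum of generators and drop
those that do not touch $U$.
\end{proof}

We next formalize the idea that distant data say little about the error in a
given region. Let $N\ge8r$, let $A$ be a rectangle with sides at most $4r$, let
the \emph{window} $W$ consist of the sites within distance $r$ of $A$, and let
$R\subseteq W\setminus A$. Let $s_W(x)$ list the syndrome bits of the generators
supported in $W$, and put
\begin{equation}
\varphi(x)\triangleq\big(s_W(x),x_R\big),\qquad
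\psi(x)\triangleq\big(s(x_W),x_R\big).
\end{equation}
Both are additive functions of $x_W$, and $\psi$ determines $\varphi$. A decoder
can read $s_W(e)$ from the syndrome. It could compute $s(e_W)$ if it were also
told the error outside $W$. With $\mathrm{TV}$ denoting total variation
distance, let
\begin{equation}
\delta\triangleq\mathbb{E}\,\mathrm{TV}\big(\Pr[e_A\in\cdot\mid\psi(e)],\
\Pr[e_A\in\cdot\mid\varphi(e)]\big).
\end{equation}

\begin{definition}
The family is \emph{screening} under $\pi$ if there are constants $\kappa>0$ and
$r_0$ such that $\delta\le\exp(-\kappa r)$ for all $r\ge r_0$ and all $N,A,R$ as
above.
\end{definition}

This is a variant of the finite Markov length condition of Sang and
Hsieh~\cite{sh}. Theorem~\ref{thm:screen} establishes it in an explicit range of
noise rates.

\section{Sampling-based Decoding}\label{sec:decoder}

The decoder of~\cite{lrv} runs the SPA and, if the syndrome is not matched,
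assembles a correction from paths extracted from pseudocodewords of three cycle
codes. The approximation schemes of~\cite{walters,gwk2} instead adapt Arora's
method~\cite{arora}, whose outline is the following.
\begin{enumerate}
\item Dissect the lattice recursively along shifted lines.
\item Set the correction to zero on these lines, except at a few portals.
\item Find the lightest such correction by dynamic programming.
\end{enumerate}
None of the earlier guarantees implies~\eqref{eq:goal}.
\begin{itemize}
\item No bound on $\Pf$ is proved in~\cite{lrv}, and the failures reported there
include errors of weight $5$ at $d=12$.
\item At fixed $p$, the minimum weight is typically $\Theta(n)$, whereas the
minimum weights of competing cosets differ by $O(\sqrt n)$. Every coset then
contains a $(1+\varepsilon)$-approximation.
\item At fixed $p$, an error has weight below $d/2$ only with probability
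$\exp(-\Omega(n))$.
\end{itemize}

Our decoder keeps Arora's dissection but changes what is put on the lines.
Suppose that a genie revealed the true error there. The ML decision given this
extra information could be computed efficiently, and it would fail with
probability at most $\PML$. The first stage imitates the genie by local sampling
(LS). The second stage runs an exact SPA with the qubits on the lines frozen to
the sampled values (FSPA). We will show that the mistakes of the imitation cost
only a factor $\exp(\varepsilon d)$. Building a global sample from separated
patches in a few rounds follows the constructions in~\cite{bk,sh}.

\emph{The frozen set.} Let $t=2^h$ with $\ln N\le t\le N$. Put
\begin{equation}
\ell_j\triangleq N/2^j,\qquad X_j\triangleq\{\lfloor i\ell_j\rfloor:0\le i<2^j\},
\end{equation}
so that $X_0\subseteq X_1\subseteq\cdots$. Let $J$ be the largest integer with
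$\ell_J\ge t$. A \emph{line} is a row or column of sites whose coordinate lies
in $X_J$. Its \emph{level} is the least $j$ such that this coordinate lies in
$X_j$.

From each line of level $j$, delete the sites whose position along the line is
within distance $1$ of $X_{j+h}$. The remaining maximal runs of sites are the
\emph{segments}, and $F$ is their union. Two properties will be used.
\begin{enumerate}
\item[(S1)] A segment on a line of level $j$ has at most $\ell_j/t$ sites.
\item[(S2)] No generator touches two segments.
\end{enumerate}
Property (S1) holds because consecutive points of $X_{j+h}$ are at most
$\lceil\ell_j/t\rceil$ apart. For (S2), we check that distinct segments are at
distance at least $2$. This is clear on one line and on parallel lines. If lines
of levels $j\le j'$ cross, the coordinate of the first lies in
$X_j\subseteq X_{j'+h}$, so the crossing site and its two neighbors are deleted
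from the second.

For $a\in\Z_N$, let $F_a\triangleq F+(a,a)$ and
\begin{equation}\label{eq:D}
D_a(s,y)\triangleq\arg\max_c\ \Pr[e\in c,\ e_{F_a}=y].
\end{equation}
Here $c$ ranges over the $4^k$ cosets with syndrome $s$, and ties are broken by
a fixed rule.

\begin{algorithm}[t]
\caption{Two-stage sampling-based decoder (LS+FSPA)}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE the syndrome $s$ and the parameter $t$.
\ENSURE a coset of $\cB$.
\STATE If $|s|\le qd/2$, return the output of the decoder of~\cite{hayata}.
\STATE Obtain $z$ from Algorithm~\ref{alg:ls}.
\STATE Find any $x^0$ with $s(x^0)=s$.
\FOR{$a\in\Z_N$}
\FOR{each segment $S$ of $F_a$}
\STATE If $z_S$ is the restriction of some vector with syndrome $s$, set
$y^a_S\leftarrow z_S$. Otherwise set $y^a_S\leftarrow x^0_S$.
\ENDFOR
\STATE $c_a\leftarrow D_a(s,y^a)$.
\ENDFOR
\STATE Return the most frequent coset among the $c_a$.
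\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{Local sampling (LS)}\label{alg:ls}
\begin{algorithmic}[1]
\REQUIRE the syndrome $s$.
\ENSURE a vector $z\in\F_4^n$.
\FOR{$\tau=1,2,3,4$ and each cell $A$ of type $\tau$}
\STATE Let $W$ be the window of $A$, and let $R$ be the set of sites of $W$ in
cells of type less than $\tau$.
\STATE Draw $z_A$ from $\Pr[e_A\in\cdot\mid\varphi(e)=(s_W,z_R)]$. If the
condition has probability zero, set $z_A\leftarrow0$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\emph{The cells.} Let $r\triangleq\lceil(4/\kappa)\ln N\rceil$. Divide $\Z_N$
into $2\lfloor N/(4r)\rfloor$ intervals of nearly equal length, so that each
length lies between $2r$ and $4r$. A \emph{cell} is a product of two such
intervals. The parities of their two indices assign it a \emph{type} in
$\{1,2,3,4\}$. Cells of the same type have disjoint windows, and the window of a
cell meets only that cell and its eight neighbors.

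The decoder is given in Algorithms~\ref{alg:main} and~\ref{alg:ls}. Line~1 of
Algorithm~\ref{alg:main} serves only to retain the known worst-case guarantee.
By~\cite[Thm.~II.1]{hayata}, a stabilizer code on a planar grid of polynomial
size, with boundedly many qubits per point and generators of bounded diameter,
has a deterministic polynomial-time decoder that corrects all errors of weight
below $d/2$. This applies to our codes after folding each coordinate by
$i\mapsto\min(i,N-i)$.

\begin{example}
Take the $[[4608,4,64]]$ color code, for which $N=48$, and let $t=4$ and $a=0$.
Row $0$ has level $0$ and is interrupted around $0,12,24,36$, which leaves four
segments of nine sites. Row $24$ has level $1$ and carries eight segments of
three sites. The finer rows carry none, and the columns are treated alike.

Suppose that the frozen values agree with the true error except on the segment
$S=\{2,\dots,10\}\times\{0\}$. This segment is a strip of $18$ triangles, each
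having a vertex that belongs to no earlier triangle of the strip. Choosing the
generators at these vertices one after another gives a stabilizer $\rho$ that
equals the discrepancy on $S$. It vanishes on all other segments. The second
stage thus receives exactly what a truthful genie would supply for the
equivalent error $e+\rho$, whose probability differs from that of $e$ by a
factor of at most $\pi_{\min}^{-|\rho|}$. Long segments are expensive to repair
in this way, but a given defect meets them for few shifts $a$.
\hfill$\blacksquare$
\end{example}

\section{Analytical Results}\label{sec:results}

\begin{theorem}\label{thm:main}
Let a two-dimensional family be screening under $\pi$. There is a constant $C$
such that, for all large $N$ and every power of two $t$ with $\ln N\le t\le N$,
LS+FSPA runs in time $2^{Ct}$, corrects every error of weight below $d/2$, and
satisfies
\begin{equation}
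\Pf\le\exp\!\Big(\frac{CN\ln N}{t}\Big)\,\PML .
\end{equation}
Here $\Pf$ is taken over the channel and the random choices of the decoder.
\end{theorem}

\begin{theorem}\label{thm:screen}
Every two-dimensional family is screening if $\beta<1/(12q)$. Hexagonal color
codes are screening if $\beta<0.152$, and in that case
$\PML=O\big(n(\beta/0.152)^d\big)$.
\end{theorem}

\begin{corollary}\label{cor:color}
Consider toric or triangular hexagonal color codes on the depolarizing channel
with fixed $0<p\le0.015$. With suitable $t$, LS+FSPA achieves each of the
following.
\begin{enumerate}
\item For any $\varepsilon\in(0,1]$, the bound~\eqref{eq:goal} for all large $d$.
\item $\Pf\le(p/0.015)^{d/2}$ for all large $d$, in polynomial time.
\item $\ln\Pf/\ln\PML\to1$ in time $n^{O(w(n))}$, for any efficiently computable
$w(n)\to\infty$, however slowly it grows.
\end{enumerate}
\end{corollary}

We analyze the two stages in Lemmas~\ref{lem:couple}--\ref{lem:time} and then
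prove these three statements.

\subsection{The first stage}

The sample $z$ need not be close to $e$. It is, however, close to an equivalent
error with exactly the channel law, except on an event of probability $O(\PML)$.

\begin{lemma}\label{lem:couple}
The error $e$ and the output $z$ of Algorithm~\ref{alg:ls} can be coupled with a
random vector $\te$ such that:
\begin{enumerate}
\item[(i)] $\te$ has the same law as $e$, and $\te+e\in\cB$;
\item[(ii)] with probability at least $1-4\exp(-KN)$, the vector $z+\te$ is
supported on a union of at most $M=O(N/r)$ squares of side $b\triangleq28r$.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct $e^{0}=e,e^{1},\dots,e^{4}=\te$ together with $z$. In round $\tau$,
do the following for each cell $A$ of type $\tau$, with $W$ and $R$ as in
Algorithm~\ref{alg:ls} and with fresh randomness for each cell.
\begin{enumerate}
\item Draw $(\alpha,\alpha')$ from a maximal coupling of two laws: the channel
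law on $A$ conditioned on $\psi=\psi(e^{\tau-1})$, and the channel law on $A$
conditioned on $\varphi=\varphi(e^{\tau-1})$. Call $A$ \emph{faulty} if
$\alpha\ne\alpha'$.
\item Draw $e^{\tau}_W$ from the channel law on $W$, conditioned on
$\psi=\psi(e^{\tau-1})$ and on the value $\alpha$ on $A$.
\item If $z_R=e^{\tau-1}_R$, set $z_A=\alpha'$. Otherwise draw $z_A$ as in
Algorithm~\ref{alg:ls}.
\end{enumerate}
Outside the windows of this round, put $e^\tau=e^{\tau-1}$.

Steps 1 and 2 resample the contents of $W$ conditionally on the function $\psi$
of those contents. The windows of a round are disjoint, so $e^\tau$ again has
the product law. The change made in one window has zero syndrome and weight at
most $36qr^2<d$, and therefore lies in $\cB$. This proves (i).

In particular, every $e^\tau$ has syndrome $s(e)$. In both cases of step 3, the
law of $z_A$ given $e$ and the earlier rounds is thus the one prescribed by
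Algorithm~\ref{alg:ls}, independently for different cells. So $(e,z)$ has the
correct joint law.

Whether $A$ is faulty depends only on $e^{\tau-1}_W$ and on fresh randomness.
Since $e^{\tau-1}$ has the product law, the cells of type $\tau$ are faulty
independently, each with probability at most $\exp(-\kappa r)$. Let
$m\triangleq\lceil2KN/(\kappa r)\rceil$. As $N^2\le\exp(\kappa r/2)$, the
probability that at least $m$ of them are faulty is at most
\[
\big(N^2\exp(-\kappa r)\big)^m\le\exp(-\kappa rm/2)\le\exp(-KN).
\]
Hence, with the probability stated in (ii), there are at most $M\triangleq4m$
faulty cells in total.

Because $\psi$ fixes the values on $R$, a cell is never changed after its own
round. Thus $\te_A=\alpha$ and $\te_R=e^{\tau-1}_R$. If $z_A\ne\te_A$, then
either $A$ is faulty, or $z$ and $\te$ differ on a neighboring cell of smaller
type. The type can decrease at most three times. So $A$ lies in the $7\times7$
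array of cells centered at some faulty cell, and this array fits in a square of
side $28r$.
\end{proof}

\subsection{The second stage}

\begin{lemma}\label{lem:repair}
There are $\Lambda=O(N\ln N/t)$ and a non-random set $\cS\subseteq\cB$ of
$\exp(O(\Lambda))$ vectors, each of weight at most $9q\Lambda$, with the
following property. On the event in Lemma~\ref{lem:couple}(ii), at least $2N/3$
shifts $a$ admit a $\rho\in\cS$ with
\begin{equation}\label{eq:repair}
(\te+\rho)_{F_a}=y^a .
\end{equation}
\end{lemma}
\begin{proof}
Give each cyclic interval $I$ of a row or column the cost $|I|+\ln N$. Fix the
squares of Lemma~\ref{lem:couple}(ii); they do not depend on $a$. For every
square $Q$ and every shifted line that meets it, take the interval of sites on
that line within distance $\ell_j/t$ of $Q$, where $j$ is the level of the line.
Let $\mathcal I_a$ be the resulting family. By (S1), every segment of $F_a$ that
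meets a square lies in an interval of $\mathcal I_a$.

There are at most $2\cdot2^j$ lines of level $j$, and each meets a given square
for $b$ of the $N$ shifts. Using $\sum_{j\le J}1/\ell_j\le2/t$, the cost of
$\mathcal I_a$ averaged over $a$ is at most
\[
M\sum_{j=0}^{J}\frac{2b}{\ell_j}\Big(b+\frac{2\ell_j}{t}+\ln N\Big)
\le\frac{4Mb}{t}\,(b+\ln N+J+1).
\]
Let $\Lambda$ be three times the right-hand side. Since $Mb=O(N)$ and
$b,J=O(\ln N)$, we have $\Lambda=O(N\ln N/t)$. By Markov's inequality,
$\mathcal I_a$ has cost at most $\Lambda$ for at least $2N/3$ shifts.

Let $\cS$ consist of all vectors in $\cB$ that are supported within distance $1$
of some family of intervals of total cost at most $\Lambda$. Such a family has
at most $\Lambda/\ln N$ members, chosen among at most $2N^3$ intervals. There
are thus at most $(2N^3+1)^{\Lambda/\ln N}\le\exp(5\Lambda)$ families. The
neighborhood of each holds at most $9q\Lambda$ qubits. This gives the weight
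bound and $|\cS|\le\exp(5\Lambda)\,4^{9q\Lambda}$.

Now let $\mathcal I_a$ have cost at most $\Lambda$, and let $S$ be a segment of
$F_a$. If $S$ meets no square, then $z_S=\te_S$. Since $\te$ has syndrome $s$,
line~6 of Algorithm~\ref{alg:main} gives $y^a_S=\te_S$.

If $S$ meets a square, line~6 still ensures that $y^a_S+\te_S$ is the
restriction of a vector in $\cN$. The segment holds at most $qN/t<d$ qubits. By
Lemma~\ref{lem:basic}(c), some sum of generators touching $S$ restricts to
$y^a_S+\te_S$, and by (S2) this sum vanishes on all other segments. Adding these
sums over the segments that meet a square gives a $\rho$
satisfying~\eqref{eq:repair}. It is supported within distance $1$ of
$\mathcal I_a$, so $\rho\in\cS$.
\end{proof}

\begin{lemma}\label{lem:time}
LS+FSPA runs in time $2^{O(t)}$.
\end{lemma}
\begin{proof}
We compute~\eqref{eq:D} for $a=0$; other shifts are identical. Call the qubits
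in $F$ frozen. A \emph{box} of level $j\le J$ is a product of two half-open
intervals $[i,i')$ between cyclically consecutive points of $X_j$. The box of
level $0$ is the torus, and each box of level $j<J$ splits into four boxes of
level $j+1$. A generator is \emph{open} for a set $U$ of sites if it acts on
unfrozen qubits both inside and outside $U$.

A box $U$ of level $j\ge1$ has $O(t)$ open generators. Indeed, apart from $O(1)$
generators near the corners, the block of an open generator straddles exactly
one side of $U$. Then either all its sites inside $U$, or all its sites outside
$U$, lie on the line defining that side. So the block contains a deleted site of
that line. The line has level at most $j$, so its deleted sites lie within
distance $1$ of $X_{j+h}$, which has $t+1$ points along the side.

For each box $U$, consider the assignments to its unfrozen qubits that, together
with $y$, reproduce the syndrome bit of every generator whose unfrozen qubits
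all lie in $U$. Tabulate their total probability according to their inner
products with the open generators and with $2k$ fixed vectors forming a basis of
$\cN/\cB$. The table has $2^{O(t)}$ entries.

The table of a box follows from those of its four children. Enumerate all
quadruples of entries, test the generators that cease to be open, add the
remaining inner products, and accumulate the products of the probabilities. This
is the SPA on the tree of boxes, and it is exact. A box of level $J$ has sides
at most $2t$. Its table is built in the same way by adding one site at a time,
row by row, since every intermediate set has perimeter $O(t)$. The syndrome and
the $2k$ inner products determine the coset, so the table of the torus gives the
probabilities in~\eqref{eq:D} up to a common factor.

The same row-by-row sweep computes conditional marginals in a window in time
$2^{O(r)}=N^{O(1)}$, so $z_A$ can be drawn one qubit at a time. (We count a draw
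with given rational probabilities as one operation.) Lines 3 and 6 are Gaussian
elimination, and all numbers have polynomially many bits. Finally,
$N^{O(1)}\le2^{O(t)}$ because $t\ge\ln N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An error of weight below $d/2$ has $|s|\le qd/2$ and is corrected in line~1.
There are at least $n-k$ generators and each overlaps $O(1)$ others, so
$\Omega(N^2)$ of them have disjoint supports. Their syndrome bits are
independent, and each equals $1$ with probability at least $\pi_{\min}$. By the
Chernoff bound, line~1 is used with probability $\exp(-\Omega(N^2))\le\PML$.

For the remaining lines, define
\[
E_a\triangleq\{x:\ D_a(s(x),x_{F_a})\ne x+\cB\}.
\]
The rule $D_a$ is the optimal estimator of $e+\cB$ from $(s(e),e_{F_a})$. The ML
decoder is one such estimator, so
\begin{equation}\label{eq:genie}
\Pr[e\in E_a]\le\PML .
\end{equation}

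Suppose that the event in Lemma~\ref{lem:couple}(ii) occurs and that the vote
returns a wrong coset. Then at least $N/2$ of the $c_a$ are wrong, so some shift
with wrong $c_a$ also satisfies~\eqref{eq:repair}. The vector $\te+\rho$ has
syndrome $s$, lies in $e+\cB$, and equals $y^a$ on $F_a$. Hence
$\te+\rho\in E_a$. We take a union bound over all fixed pairs $(a,\rho)$. Since
$\te$ has the channel law, Lemma~\ref{lem:basic} and~\eqref{eq:genie} give
\begin{align*}
\Pf&\le\PML+4\exp(-KN)+\sum_{a}\sum_{\rho\in\cS}\Pr[\te+\rho\in E_a]\\
&\le\big(5+N\,|\cS|\,\pi_{\min}^{-9q\Lambda}\big)\PML .
\end{align*}
Because $N\ln N/t\ge\ln N$, the prefactor is $\exp(O(N\ln N/t))$.
Lemma~\ref{lem:time} gives the running time.
\end{proof}

\subsection{Screening at explicit noise rates}

The next proof combines the exchange of disagreement clusters~\cite{vdb} with
the counting of irreducible codewords~\cite{dkp}. A related decay of conditional
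mutual information at weak noise is proved in~\cite{ykvl}.

\begin{proof}[Proof of Theorem~\ref{thm:screen}]
Fix $A$, $W$, and $R$. Let $\cK$ be the group of vectors $u$ supported on $W$
with $\varphi(u)=0$. Call $\gamma$ a \emph{part} of $u$ if it agrees with $u$ on
the support of $\gamma$. A nonzero $\gamma\in\cK$ is \emph{irreducible} if its
only parts in $\cK$ are $0$ and $\gamma$. Every $u\in\cK$ is a sum of
irreducible parts with disjoint supports. Fix one such decomposition for each
$u$.

The support of an irreducible $\gamma$ is connected under steps of length at
most $1$, since otherwise each component would lie in $\cK$. So if $\gamma$
meets $A$ and $|\gamma|\le r$, every generator touching $\gamma$ is supported in
$W$. In that case $s(\gamma)=0$, and hence $\psi(\gamma)=0$.

\emph{Step 1: exchange.} Let $x$ have the channel law on $W$, and let $x'$ be a
conditionally independent copy given $\varphi(x)$. Then
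$u\triangleq x+x'\in\cK$, and $\delta$ is the total variation distance between
the laws of $(\psi(x),x_A)$ and $(\psi(x),x'_A)$.

Let $\sigma$ be the sum of those parts in the decomposition of $u$ that meet $A$
and have weight at most $r$. The map $(x,x')\mapsto(x+\sigma,x'+\sigma)$
exchanges the values of $x$ and $x'$ on the support of $\sigma$. It preserves
$u$, so it is an involution. It also preserves $\varphi(x)$ and the product of
the channel probabilities of $x$ and $x'$, so it preserves their joint law.

As $\psi(\sigma)=0$, the pair $(\psi(x),(x+\sigma)_A)$ therefore has the law of
$(\psi(x),x_A)$. Moreover, $(x+\sigma)_A=x'_A$ unless a part of weight above $r$
meets $A$. Thus
\begin{equation}\label{eq:delta}
\delta\le\sum_\gamma\Pr[\gamma\text{ is a part of }u],
\end{equation}
where the sum runs over irreducible $\gamma$ that meet $A$ and have $|\gamma|>r$.

\emph{Step 2: one part.} Let $\gamma\in\cK$ have support $T$, and condition on
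$x$. Adding $\gamma$ is a bijection from the possible values of $x'$ with
$x'_T=x_T$ to those with $x'_T=x_T+\gamma$. It multiplies their probabilities by
$\omega\triangleq\prod_{i\in T}\pi(x_i+\gamma_i)/\pi(x_i)$. Hence
\begin{equation}\label{eq:bhat}
\Pr[\gamma\text{ is a part of }u]\le\mathbb{E}\min(1,\omega)
\le\mathbb{E}\sqrt\omega\le\beta^{|\gamma|}.
\end{equation}

\emph{Step 3: counting.} We find constants $\xi>\beta$ and $\Gamma$ such that,
for every qubit $f$,
\begin{equation}\label{eq:count}
\sum_{\gamma\text{ irreducible},\ \gamma_f\ne0}\xi^{|\gamma|}\le\Gamma .
\end{equation}

For a general family, build $\gamma$ one component at a time, starting at $f$.
While the current part differs from $\gamma$, irreducibility forces it to
violate a generator supported in $W$. The first such generator acts on a further
qubit of the support of $\gamma$, and there are at most $4q\cdot3$ choices for
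that qubit and its value. So at most $3(12q)^{i-1}$ of the $\gamma$ have weight
$i$, and any $\xi\in(\beta,1/(12q))$ works.

For a hexagonal color code, call a check vertex \emph{active} if its qubits all
lie in $W$, and give the value $0$ to triangles that are not qubits of $W$. To
\emph{process} a vertex is to reveal $\gamma$ on the six triangles around it.
First process a fixed vertex of $f$. Then, as long as the revealed part has a
nonzero sum at some active vertex, process the first such vertex $v$. At the end
the revealed part is nonzero and lies in $\cK$, so it equals $\gamma$.

Each such $v$ lies on a revealed triangle and has not been processed, so it is
adjacent to a processed vertex. The two triangles on their common edge are
already revealed. At most four values therefore remain, and their sum is a
prescribed nonzero element of $\F_4$. Padding shorter tuples with zeros, the
weight enumerator of the possible outcomes is at most
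\begin{align*}
g(\xi)&\triangleq\tfrac14\big((1+3\xi)^4-(1-\xi)^4\big)\\
&=4\xi+12\xi^2+28\xi^3+20\xi^4 .
\end{align*}
The outcomes so far determine the next vertex, so the sum in~\eqref{eq:count} is
at most $(1+3\xi)^6\sum_{i\ge0}g(\xi)^i$. This is finite for $\xi=0.152$,
because $g(0.152)<0.995$.

\emph{Step 4: conclusion.} The rectangle $A$ holds at most $16qr^2$ qubits. By
\eqref{eq:delta}--\eqref{eq:count},
\[
\delta\le16qr^2\,\Gamma\,(\beta/\xi)^r .
\]
This gives screening with $\kappa=\frac12\ln(\xi/\beta)$.

Steps 2 and 3 also apply when $W$ is the whole torus and $R=\emptyset$, so that
$\cK=\cN$. The decoder that outputs $x'+\cB$ fails only if $u\notin\cB$. In that
case some irreducible part of $u$ lies outside $\cB$ and has weight at least
$d$. Hence $\PML\le n\Gamma(\beta/\xi)^d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:color}]
The ratio $\beta/\sqrt p=2\sqrt{(1-p)/3}+2\sqrt p/3$ increases on $(0,0.015]$,
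and $\beta<0.1504$ at $p=0.015$. Therefore
$\beta/0.152\le0.99\sqrt{p/0.015}$. By Theorem~\ref{thm:screen}, the codes are
screening and
\begin{equation}\label{eq:pml}
\PML=O\big(n\cdot0.99^d\,(p/0.015)^{d/2}\big).
\end{equation}
For 1), apply Theorem~\ref{thm:main} with $t$ the least power of two above
$\max\{1,CN/(\varepsilon d)\}\ln N$, which is $O(\varepsilon^{-1}\ln n)$. For
2), take $\varepsilon=0.005$ and use~\eqref{eq:pml} together with
$0.99\exp(0.005)<1$. For 3), take $t=\Theta(\min\{w(n)\ln N,N\})$. Then
$\PML\le\Pf\le\exp(o(d))\PML$, while $-\ln\PML=\Omega(d)$ by~\eqref{eq:pml}.
\end{proof}

These results have two limitations. They are asymptotic statements for noiseless
syndromes, and the degree of the running time is large, so we make no claim of a
practical advantage over~\cite{lrv}. Also, the range $p\le0.015$ is well below
the threshold near $0.15$ observed in~\cite{lrv} and the ML threshold near
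$0.189$ estimated in~\cite{baokm}. The improvement proved here concerns the
error exponent, not the threshold. The restriction on $p$ in~\eqref{eq:goal}
enters only through screening, and whether screening holds up to the ML
threshold remains open.

\end{document}
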